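\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}

\begin{document}

\title{Berezinskii--Kosterlitz--Thouless Superconductivity\\ by Exchange Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional Hubbard model coupled to an ideal gas of heavy bosons by an interaction that converts fermion pairs into bosons. We prove that this many-body system has a superconducting transition at positive temperature. Pair correlations decay exponentially at high temperature, and they are bounded from above and below by powers of the distance in a range of lower temperatures. The range contains any given temperature once the bosons are heavy enough and their chemical potential is close to the bottom of their band. All couplings have finite range. The fermionic hopping, the repulsion and the exchange strength are arbitrary. The pairs are created in disjoint cells of the lattice. They may have $d$-wave symmetry, in which case the Hubbard repulsion may even be infinite. The proof removes the fermionic signs exactly and then compares the system with the classical plane rotator.
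\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Exchange Interactions and Planar Superconductivity}

\noindent\textbf{Fermion--boson exchange models.} In these models a pair of fermions can turn into a boson and back, through a term
\begin{equation}\label{exchange}
-\upsilon\sum_x\left(c_x^*b_x+b_x^*c_x\right)\ .
\end{equation}
Here $b_x$ annihilates a boson and $c_x$ a fermion pair located near $x$. Such models go back to Ranninger and Robaszkiewicz \cite{RR} and to Friedberg and Lee \cite{FL}. Versions with $d$-wave pairs on plaquettes have been proposed for the cuprates \cite{AA,RD}.

Bru, de Siqueira Pedra and their coauthors \cite{BDP,BPR} combine (\ref{exchange}) with a strong Hubbard repulsion. Their bosons form an ideal gas of very heavy bipolarons. In the sector of one pair, they establish the existence, localization and scattering properties of dressed bound states. They point out in \cite{BPR} that this sector cannot explain the superconducting phase, and that the many-body problem is hardly accessible with the available tools. That problem is the subject of this paper.\bigskip

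\noindent\textbf{Physical context: superconductivity in a plane.} A two-dimensional system with short-range couplings has no off-diagonal long-range order at positive temperature \cite{MS,KoTa}. Its superconducting phase should instead be of Berezinskii--Kosterlitz--Thouless (BKT) type \cite{Ber,KT}: pair correlations decay like a small power of the distance, and the pair susceptibility is infinite. To prove that a planar model superconducts at positive temperature, one therefore needs a power-law \emph{lower} bound on its pair correlations.

\subsection{Mathematical Results}

\noindent\textbf{Previous results.} Fr\"ohlich and Spencer \cite{FS} proved the BKT transition for the classical plane rotator. Other proofs appear in \cite{EL,AHPS}. All of them rely on positive weights of a special form.

For lattice fermions, Koma and Tasaki \cite{KoTa} obtained power-law \emph{upper} bounds. Superconducting order is well understood for mean-field interactions \cite{BP}, and equilibrium states are known to converge to mean-field ones in the Kac limit \cite{BPA}. This convergence does not give a transition at finite range. Koma \cite{Koma} proved superconducting long-range order for a short-range model in dimension $d\geq3$. His proof uses reflection positivity, which requires half filling and a flux $\pi$ through each plaquette. We know of no earlier proof of a BKT phase for itinerant lattice fermions.\bigskip

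\noindent\textbf{A superconducting phase of the many-body model.} Let $h$ be the hopping amplitude of the bosons, and let their chemical potential lie at a distance of order $h$ below their band. Fix all other parameters and a temperature $T_0>0$. For small $h$, we show that
\begin{equation*}
C^{-1}|x|^{-\eta}\leq\langle c_0^*c_x\rangle\leq C|x|^{-\eta'}\qquad\text{if}\qquad T_0\leq T\leq C_1\upsilon^2/h\ ,
\end{equation*}
where $\eta>0$ can be prescribed arbitrarily small and $\eta'>0$. For $T\geq C_2\upsilon^2/h$ the decay is exponential. The critical temperature is thus of order $\upsilon^2/h$. The fermions carry no flux, and no condition on their chemical potential is needed. An ideal Bose gas in the plane has no such phase, so the effect is due to the exchange.\bigskip

\noindent\textbf{Removing the fermionic signs.} The static mode of the Bose field is a classical variable $r_x\e^{i\theta_x}$. The fermions induce couplings of both signs between arbitrarily many phases $\theta_x$. These couplings are weak, but the BKT phase is critical, so weakness alone is of no help.

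Ginibre's inequality \cite{Gin} shows that the correlations of the plane rotator can only increase when its weight is multiplied by a function with nonnegative Fourier coefficients. At fixed amplitudes $r_x$ this positivity is unstable. For instance, $\e^{J\cos\theta}(1-\delta\cos\theta)$ has negative Fourier coefficients of high order for every $\delta>0$.

Our main observation is that positivity is restored \emph{exactly} when the amplitudes are integrated out. In an ideal Bose gas, many hops through a site force a large amplitude there. The relative cost of one more hop is then bounded, however many hops are already present. Each fermionic process can thus be absorbed into bosonic hops that carry the same charge, uniformly in the configuration.

Some ingredients are borrowed. The expansion in hops is in the spirit of \cite{BFS}. The bound on fermionic clusters follows the pattern of quantum low-temperature expansions \cite{DFF,BKU}. Comparing a random amplitude with a fixed one recalls Wells' inequality, as used in \cite{DG}.\bigskip

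\noindent\textbf{What is not proven.} We require different operators $c_x$ to act on disjoint cells. This includes the translation-invariant model of \cite{BPR} with on-site pairs and on-site exchange, and a $d$-wave model of period two. It excludes the overlapping intersite pairs also allowed in \cite{BPR}. The regime is one of high boson density and strong pairing, and we make no quantitative claim about cuprates. Finally, the admissible values of $h$ depend on $T_0$, so ground states are not covered.

\subsection{Concluding Remarks and Structure of the Paper}

The main results are Theorems \ref{Main1} and \ref{Main2} and Corollary \ref{Main3}. Section \ref{Setup} defines the model and Section \ref{Results} states the results. They are proven in Section \ref{Technical}. Section \ref{Appendix} collects standard facts on polymer gases and on the plane rotator.

\begin{remark}[$d$-dimensional lattices]\mbox{ }\newline
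The proof of Theorem \ref{Main1} works on $\mathbb{Z}^d$ with different constants. For $d\geq3$, it transfers the long-range order of the plane rotator to the fermion pairs.
\end{remark}

\begin{remark}[Notation]\mbox{ }\newline
We write $|x|$ for the $\ell^1$-norm on $\mathbb{Z}^2$, $|X|$ for the cardinality of a set and $\Vert\cdot\Vert$ for the operator norm. The falling factorial is $(m)_j\doteq m(m-1)\cdots(m-j+1)$.
\end{remark}

\section{Setup of the Problem}\label{Setup}

\subsection{Background Lattice}

Fix $\ell\in\mathbb{N}$ and divide $\mathbb{Z}^2$ into the cells $Q_x\doteq\ell x+\{0,\dots,\ell-1\}^2$, $x\in\mathbb{Z}^2$. We identify a cell with its label $x$. Let $\Lambda\subseteq\mathbb{Z}^2$ be a finite rectangle of labels and $\mathfrak{a}$ its adjacency matrix. Fermions live on the sites $z\in\bigcup_{x\in\Lambda}Q_x$, and each cell carries one bosonic mode.

\subsection{Many Fermions and Many Bosons}

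\noindent\textbf{Hilbert spaces.} The Hilbert space is the tensor product of the fermionic and bosonic Fock spaces. The annihilation operators are $a_{z,\sigma}$, $\sigma\in\{\uparrow,\downarrow\}$, and $b_x$. We set $n_{z,\sigma}\doteq a_{z,\sigma}^*a_{z,\sigma}$.\bigskip

\noindent\textbf{Fermionic Hamiltonian.} This is the extended Hubbard Hamiltonian
\begin{equation*}
H_f\doteq-\frac{\epsilon}{2}\sum_{\sigma,\,|z-z'|=1}a_{z,\sigma}^*a_{z',\sigma}+(2\epsilon-\mu)\sum_{z,\sigma}n_{z,\sigma}+\mathrm{U}\sum_zn_{z,\uparrow}n_{z,\downarrow}+\sum_{z,z'}\mathrm{u}(z'-z)\,n_{z,\uparrow}n_{z',\downarrow}\ ,
\end{equation*}
with $\epsilon\geq0$, $\mu\in\mathbb{R}$, $\mathrm{U}\in[0,\infty]$ and a finitely supported function $\mathrm{u}:\mathbb{Z}^2\to\mathbb{R}$. Its energy scale is
\begin{equation*}
E\doteq\epsilon+|\mu|+\mathrm{U}+\sum_z|\mathrm{u}(z)|\ .
\end{equation*}
If $\mathrm{U}=\infty$, we omit $\mathrm{U}$ from both formulas and compress all operators to the states without doubly occupied sites.\bigskip

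\noindent\textbf{Bosonic Hamiltonian.} For $h,\kappa>0$, let
\begin{equation*}
H_b\doteq\sum_{x,y\in\Lambda}\omega(x,y)\,b_x^*b_y\ ,\qquad\omega\doteq h(D-\mathfrak{a})\ ,\qquad D\doteq\kappa+4\ .
\end{equation*}
The bosons do not interact with each other. Small $h$ means that they are heavy. Their chemical potential lies $\kappa h$ below the bottom of their band. The grand-canonical version of the Hamiltonian of \cite{BPR} corresponds to $h=h_b\epsilon/2$ and $\mu=-\kappa h/2$.\bigskip

\noindent\textbf{Exchange interactions.} Given a real matrix $\mathfrak{p}$ indexed by $Q_0$, put
\begin{equation*}
c_x\doteq\sum_{z,z'\in Q_0}\mathfrak{p}(z,z')\,a_{\ell x+z',\downarrow}\,a_{\ell x+z,\uparrow}\ .
\end{equation*}
Throughout the paper we make one assumption:
\begin{equation}\label{A}
\text{on the fermionic space of one cell, the largest eigenvalue $\lambda$ of $c_0+c_0^*$ is simple.}
\end{equation}
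The spectrum of $c_0+c_0^*$ is symmetric, by a gauge transformation, so $\lambda>0$. Here are the two basic examples.

\begin{itemize}
\item \emph{On-site pairs.} Take $\ell=1$, $c_x=a_{x,\downarrow}a_{x,\uparrow}$ and $\mathrm{U}<\infty$. The eigenvalues are $1,0,0,-1$, so (\ref{A}) holds.

\item \emph{$d$-wave pairs.} Take $\ell=2$ and any $\mathrm{U}\in[0,\infty]$. With the singlet operators $S_{z,z'}\doteq a_{z',\downarrow}a_{z,\uparrow}+a_{z,\downarrow}a_{z',\uparrow}$, let
\begin{equation*}
c_0=S_{(0,0),(1,1)}-S_{(1,0),(0,1)}\ .
\end{equation*}
The two fermions sit on opposite sides of the center of a plaquette, and $c_0$ changes sign under a $90^\circ$-rotation about that center. If $\mathrm{U}<\infty$, then $c_0+c_0^*$ is a sum of four operators acting on disjoint pairs of modes, each with simple top eigenvalue $1$. If $\mathrm{U}=\infty$, it is a sum of two operators acting on disjoint pairs of sites. Each of them only connects the vacuum with the singlet and has simple top eigenvalue $\sqrt2$. In both cases (\ref{A}) holds.
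\end{itemize}

\noindent\textbf{Full model.} For $\upsilon>0$, the Hamiltonian is
\begin{equation*}
H\doteq H_f+H_b-\upsilon\sum_{x\in\Lambda}\left(c_x^*b_x+b_x^*c_x\right)\ .
\end{equation*}
It conserves the total charge, which is the number of fermions plus twice the number of bosons. Each charge sector is finite-dimensional. Since $\omega\geq\kappa h>0$ and $c_x$ is bounded, $\e^{-\beta H}$ is trace class for all $\beta=1/T>0$. The pair correlation function is
\begin{equation*}
\mathcal{G}_\Lambda(x,y)\doteq\frac{\Tr\left(c_x^*c_y\,\e^{-\beta H}\right)}{\Tr\e^{-\beta H}}\ .
\end{equation*}
All operators involved are real in the occupation number basis, so $\mathcal{G}_\Lambda$ is real and symmetric. The relevant dimensionless coupling is
\begin{equation*}
g\doteq\upsilon\sqrt{\beta/h}\ .
\end{equation*}

\subsection{The Plane Rotator}

For $J\geq0$, $\langle\cdot\rangle_{\Lambda,J}$ denotes the expectation for the probability measure on $\theta\in[0,2\pi)^\Lambda$ with density proportional to
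\begin{equation*}
W_J(\theta)\doteq\exp\Big(J\sum_{\{x,y\}\subseteq\Lambda,\ |x-y|=1}\cos(\theta_x-\theta_y)\Big)\ .
\end{equation*}

\section{Main Results}\label{Results}

Constants may depend on $\ell$, $\mathfrak{p}$, $\kappa$, the range of $\mathrm{u}$, and on whether $\mathrm{U}$ is finite. They never depend on $\Lambda$. Any other dependence is indicated.

\subsection{Comparison with the Plane Rotator}

\begin{theorem}[Lower bound on pair correlations]\label{Main1}\mbox{ }\newline
For every $B>0$ there is $g_0>0$ with the following property. If $\beta(E+\upsilon)\leq B$ and $g\geq g_0$, then for all rectangles $\Lambda$ and all distinct $x,y\in\Lambda$,
\begin{equation*}
\mathcal{G}_\Lambda(x,y)\geq\frac{\lambda^2}{36}\,\big\langle\cos(\theta_x-\theta_y)\big\rangle_{\Lambda,J}\ ,\qquad J\doteq\frac{\lambda^2g^2}{32D^2}\ .
\end{equation*}
\end{theorem}

\begin{proof}
See Section \ref{SecComparison}, which relies on Proposition \ref{positive}.
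\end{proof}

The number $B$ is arbitrary. The theorem therefore applies at temperatures where nothing is known about the Hubbard model $H_f$ alone.

\subsection{Decay of Pair Correlations}

\begin{theorem}[Upper bounds on pair correlations]\label{Main2}\mbox{ }\newline
There are constants $C,m,b_0>0$ such that, for all rectangles $\Lambda$ and all $x,y\in\Lambda$:
\begin{enumerate}
\item[i.)] At every temperature, $|\mathcal{G}_\Lambda(x,y)|\leq C(1+|x-y|)^{-\eta'}$ with $\eta'\doteq C^{-1}(1+g^2+\beta\epsilon)^{-1}$.
\item[ii.)] If $\beta E+g^2\leq b_0$, then $|\mathcal{G}_\Lambda(x,y)|\leq C\e^{-m|x-y|}$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{SecUpper}, where the classical arguments are adapted to unbounded Bose fields.
\end{proof}

\subsection{The Superconducting Transition}

Let $\underline{\mathcal{G}}(x)$ and $\overline{\mathcal{G}}(x)$ be the lower and upper limits of $\mathcal{G}_\Lambda(0,x)$ as $\Lambda\uparrow\mathbb{Z}^2$.

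\begin{corollary}[BKT transition]\label{Main3}\mbox{ }\newline
Fix $\upsilon>0$, an upper bound on $E$, and numbers $T_0,\eta>0$. There are $h_0,C_1,C_2,C>0$, depending on these data, such that the following holds for all $h\leq h_0$.
\begin{enumerate}
\item[i.)] Superconducting phase: If $T_0\leq T\leq C_1\upsilon^2/h$, then, with $\eta'$ as in Theorem \ref{Main2},
\begin{equation*}
C^{-1}|x|^{-\eta}\leq\underline{\mathcal{G}}(x)\leq\overline{\mathcal{G}}(x)\leq C|x|^{-\eta'}\ ,\qquad x\neq0\ .
\end{equation*}
\item[ii.)] Normal phase: If $T\geq C_2\upsilon^2/h$, then $\underline{\mathcal{G}}$ and $\overline{\mathcal{G}}$ decay exponentially.
\end{enumerate}
\end{corollary}

\begin{proof}
Note that $g^2=\upsilon^2/(hT)$. Apply Theorem \ref{Main1} with $B\geq(E+\upsilon)/T_0$. Choose $C_1$ so small that $g^2\geq1/C_1$ implies both $g\geq g_0$ and $J\geq J_\eta$, with $J_\eta$ from Theorem \ref{rotator} (ii). This gives the lower bound in (i), and the upper bound is Theorem \ref{Main2} (i). For (ii), take $C_2=2/b_0$ and $h_0$ so small that $\beta E\leq b_0/2$. Then use Theorem \ref{Main2} (ii).
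\end{proof}

Define $T_c$ as the infimum of the temperatures above which pair correlations decay exponentially. For small $h$, the corollary gives
\begin{equation*}
C_1\upsilon^2/h\leq T_c\leq C_2\upsilon^2/h\ .
\end{equation*}
For $\eta<2$, the pair susceptibility $\sum_x\underline{\mathcal{G}}(x)$ is infinite in case (i). In the second example of Section \ref{Setup}, these statements concern $d$-wave pairs and hold for every $\mathrm{U}\in[0,\infty]$.

\section{Technical Results}\label{Technical}

\subsection{Notation}

In Sections \ref{SecStatic}--\ref{SecComparison} we assume $\beta(E+\upsilon)\leq B$. The letter $C$ denotes large constants that may depend on $B$ but not on $g$, and $g$ is taken large compared with them. In particular,
\begin{equation}\label{betah}
\beta h=(\beta\upsilon)^2/g^2\leq C/g^2\ .
\end{equation}

Let $d_0$ be the dimension of the fermionic space of one cell. Let $\Omega$ be a real normalized eigenvector for $\lambda$, and $\gamma>0$ the distance from $\lambda$ to the other eigenvalues. Since $\lambda$ is simple, $\Omega$ has a definite fermionic parity. Moreover, $\langle\Omega,c_0\Omega\rangle=\lambda/2$. We write $\langle\cdot\rangle_\Omega$ for the state in which every cell is in $\Omega$, and set
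\begin{equation*}
\tilde c_x\doteq c_x-\lambda/2\ ,\qquad s\doteq\frac{\lambda g}{8D}\ .
\end{equation*}
The coupling of Theorem \ref{Main1} is then $J=2s^2$.

For even fermionic operators $K,O_1,\dots,O_j$ and times $1>\tau_1>\dots>\tau_j>0$, define
\begin{equation*}
\big[O_1(\tau_1)\cdots O_j(\tau_j)\big]_K\doteq\Tr\left(\e^{-(1-\tau_1)K}O_1\e^{-(\tau_1-\tau_2)K}\cdots O_j\e^{-\tau_jK}\right)\ .
\end{equation*}
Each factor $O_i(\tau_i)$ is called an \emph{insertion}. Insertions written in another order are first sorted by time, and exponentials inside a bracket are defined by their power series.

\subsection{The Static Mode of the Bose Field}\label{SecStatic}

The free boson propagator and its non-static part are the matrices
\begin{equation*}
G(\tau)\doteq\frac{\e^{-\tau\beta\omega}}{1-\e^{-\beta\omega}}\ ,\qquad R(\tau)\doteq(\beta\upsilon)^2\Big(G(\tau)-\frac{1}{\beta\omega}\Big)\ ,\qquad\tau\in(0,1)\ ,
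\end{equation*}
extended with period $1$. The function $z\mapsto\e^{-\tau z}(1-\e^{-z})^{-1}-z^{-1}$ is analytic for $|z|<2\pi$ and has zero mean in $\tau$. Its Taylor coefficients are bounded, uniformly in $\tau\in[0,1]$. The entry $(y,y')$ of $(\beta\omega)^j$ vanishes for $j<|y-y'|$ and is at most $(C/g^2)^j$ in modulus, by (\ref{betah}). Hence
\begin{equation}\label{R}
\int_0^1R(\tau)\,\dd\tau=0\ ,\qquad|R_{yy'}(\tau)|\leq C\,(C/g^2)^{|y-y'|}\ .
\end{equation}
For a matrix-valued kernel $M$, abbreviate
\begin{equation*}
\mathcal{S}_M\doteq-\beta\int_0^1H_f(\tau)\,\dd\tau+\sum_{y,y'\in\Lambda}\int_0^1\!\!\int_0^1M_{yy'}(\tau-\tau')\,c_y^*(\tau)c_{y'}(\tau')\,\dd\tau\,\dd\tau'\ .
\end{equation*}

\begin{lemma}[Integration of the bosons]\label{static}\mbox{ }\newline
Let $\mathbb{E}$ be the expectation for the Gaussian field $\psi\in\mathbb{C}^\Lambda$ with density proportional to $\e^{-\langle\psi,(D-\mathfrak{a})\psi\rangle}$, and let $K(\psi)\doteq-g\sum_y(\psi_yc_y^*+\bar\psi_yc_y)$. For all parameters and every even fermionic operator $O$,
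\begin{equation*}
\frac{\Tr(O\e^{-\beta H})}{\det(1-\e^{-\beta\omega})^{-1}}=\Big[O(\tfrac12)\exp\mathcal{S}_{(\beta\upsilon)^2G}\Big]_0=\mathbb{E}\,\Big[O(\tfrac12)\exp\mathcal{S}_R\Big]_{K(\psi)}\ .
\end{equation*}
\end{lemma}

\begin{proof}
Write the trace as $\Tr(\e^{-\beta H/2}O\e^{-\beta H/2})$ and expand around $H_b$ in a Dyson series, in each charge sector. Since $\omega\geq\kappa h$, the terms of order $2j$ in $\upsilon$ are bounded by $A^{j+1}j!/(2j)!$ after summation over the sectors. Here $A$ depends on $\Lambda$ and on the parameters. The series thus converges absolutely, and Wick's theorem for the free bosons gives the first equality.

Next, $(\beta\upsilon)^2G=R+g^2(D-\mathfrak{a})^{-1}$. The last term is the covariance of $g\psi$. By Wick's theorem for $\psi$, the contractions with this term are generated by the insertions $-K(\psi)(\tau)$. Summing their Dyson series gives the second equality. This rearrangement is absolutely convergent by the same bound.
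\end{proof}

\subsection{Fermionic Clusters}

Fix distinct cells $x_1,x_2\in\Lambda$. We treat $O=1$ and $O=c_{x_1}^*c_{x_2}$ together. Write $\psi_y=r_y\e^{i\theta_y}$ and perform the gauge transformation $a_{z,\sigma}\mapsto\e^{i\theta_y/2}a_{z,\sigma}$, $z\in Q_y$. It turns $K(\psi)$ into $K_r-\lambda g\sum_yr_y$, where
\begin{equation*}
K_r\doteq\sum_ygr_y\left(\lambda-c_y-c_y^*\right)\geq0\ .
\end{equation*}
The phases now appear only in the insertions. We expand the bracket of Lemma \ref{static} in three types of \emph{vertices} $\alpha$.

\begin{enumerate}
\item[(a)] Each monomial $V$ of $H_f$, taken with its coefficient, gives one insertion $-\beta(V-\langle V\rangle_\Omega)$, whose time is integrated over $(0,1)$. If $V$ moves a fermion from a cell $y'$ to another cell $y$, then $\langle V\rangle_\Omega=0$ by parity, and the vertex has the phase $\e^{i(\theta_{y'}-\theta_y)/2}$. Otherwise it has no phase. The subtracted constants therefore produce an overall factor independent of $\psi$ and $O$.

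\item[(b)] Each $(y,y')\in\Lambda^2$ gives two insertions $\tilde c_y^*(\tau)$ and $\tilde c_{y'}(\tau')$, integrated against $R_{yy'}(\tau-\tau')$. The phase is $\e^{i(\theta_{y'}-\theta_y)}$. Replacing $c$ by $\tilde c$ changes nothing here, because $R$ has zero mean.

\item[(c)] The transformed observable $c_{x_1}^*c_{x_2}$ equals
\begin{equation*}
\frac{\lambda^2}{4}\,\e^{i(\theta_{x_2}-\theta_{x_1})}\Big(1+\frac2\lambda\tilde c_{x_1}^*\Big)\Big(1+\frac2\lambda\tilde c_{x_2}\Big)\ .
\end{equation*}
In this case there are two \emph{marked} vertices, $2\tilde c_{x_1}^*/\lambda$ and $2\tilde c_{x_2}/\lambda$. They sit at time $1/2$, have no phase and occur at most once.
\end{enumerate}

Every insertion $w$ is even, has norm at most $C$ and acts on one or two cells. It also satisfies
\begin{equation}\label{PwP}
PwP=0\ ,
\end{equation}
where $P$ projects each of these cells onto $\Omega$.

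The \emph{support} $Y_\alpha$ of a vertex is a fixed shortest path in $\Lambda$ joining the cells on which it acts. Put $d_\alpha\doteq|y-y'|$ for type (b) and $d_\alpha\doteq0$ otherwise, so that $|Y_\alpha|\leq C+d_\alpha$.

A \emph{cluster} is a nonzero family $\bn=(n_\alpha)$ of multiplicities such that the supports of the vertices present are connected through overlaps. Let $X(\bn)$ be the union of these supports and $|\bn|\doteq\sum_\alpha n_\alpha|Y_\alpha|$. Let $\e^{iq(\bn)\cdot\theta}$ be the product of the phases. Let $I(\bn;r)$ be the time-integrated bracket of the insertions, taken with $K_r$ and divided by $\Tr\e^{-K_r}\prod_\alpha n_\alpha!$. It is real and depends only on the $r_y$ with $y\in X(\bn)$.

Normalized traces of even operators on disjoint sets of cells factorize. Lemma \ref{static} thus yields, with a positive constant $\mathcal{N}$ common to both formulas,
\begin{align}
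\Tr\e^{-\beta H}&=\mathcal{N}\int\dd\theta\int\prod_y\nu(\dd r_y)\prod_{(y,y')}\exp\big(r_yr_{y'}\e^{i(\theta_y-\theta_{y'})}\big)\,F(r,\theta)\ ,\label{Z}\\
\Tr\big(c_{x_1}^*c_{x_2}\e^{-\beta H}\big)&=\frac{\lambda^2}{4}\,\mathcal{N}\int\dd\theta\,\e^{i(\theta_{x_2}-\theta_{x_1})}\int\prod_y\nu(\dd r_y)\prod_{(y,y')}\exp\big(r_yr_{y'}\e^{i(\theta_y-\theta_{y'})}\big)\,F^\sharp(r,\theta)\ .\label{Zsharp}
\end{align}
Here $(y,y')$ runs over the \emph{directed} nearest-neighbor edges of $\Lambda$, and $\nu$ is the probability measure on $(0,\infty)$ with density
\begin{equation}\label{nu}
\varrho(r)\propto r\,\e^{-Dr^2}\Tr_{\mathrm{cell}}\e^{gr(c_0+c_0^*)}\ .
\end{equation}
The function $F$ is the sum of $\prod_iI(\bn_i;r)\e^{iq(\bn_i)\cdot\theta}$ over all families of clusters without marked vertices whose sets $X(\bn_i)$ are disjoint. The function $F^\sharp$ is the same sum with marked vertices allowed.

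\begin{lemma}[Charge transported by a cluster]\label{flow}\mbox{ }\newline
If $I(\bn;\cdot)\not\equiv0$, there are integers $k_e=k_e(\bn)\geq0$, indexed by the directed edges $e=(y,y')$ with both ends in $X(\bn)$, such that
\begin{equation*}
q(\bn)\cdot\theta=\sum_ek_e(\theta_y-\theta_{y'})\ ,\qquad\sum_ek_e\leq|\bn|\ .
\end{equation*}
\end{lemma}

\begin{proof}
If $q_y(\bn)\notin\mathbb{Z}$, the insertions change the parity of the cell $y$ an odd number of times, and the trace vanishes. So $q(\bn)$ is integer-valued. It is the divergence of a nonnegative real flow, obtained by sending $0$, $1/2$ or $1$ unit along the support of each vertex. On each directed edge, this flow is at most the number of vertices using that edge. By the integrality theorem for flows, there is an integer flow with the same divergence and the same bounds.
\end{proof}

Call a cell $y$ \emph{bad} if $r_y\leq3s$ and \emph{good} otherwise. Let $\chi(r)\doteq1+g\,\mathbf{1}[r\leq3s]$.

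\begin{lemma}[Smallness of clusters]\label{small}\mbox{ }\newline
There are a constant $L$ and numbers $A(\bn)\geq0$ such that
\begin{equation*}
|I(\bn;r)|\leq A(\bn)\prod_{y\in X(\bn)}\chi(r_y)\ ,\qquad\sum_{\bn:\,X(\bn)=X}(6D)^{|\bn|}A(\bn)\leq\big(Cg^{-1/L}\big)^{|X|}\ .
\end{equation*}
\end{lemma}

\begin{proof}
Let $X=X(\bn)$, and suppose first that $\bn$ contains an unmarked vertex. Choose a maximal family $\mathcal{J}$ of unmarked insertions that act only on good cells and on pairwise disjoint sets of cells.\medskip

\noindent\underline{Step 1: Fixed times.} Take all traces over the cells of $X$. The semigroup factors are contractions and $\Tr\e^{-K_r}\geq1$. The normalized bracket is therefore at most $d_0^{|X|}$ times the norm of the time-ordered product.

Call $w\in\mathcal{J}$ \emph{isolated} if its time is more than $1/g$ away from $0$, from $1$, and from the times of all other insertions acting on one of its cells. Let $K_w$ be the part of $K_r$ belonging to the cells of $w$. If $w$ is isolated, we can commute a factor $\e^{-K_w/g}$ next to $w$ on each side. Its cells are good, so $\Vert\e^{-K_w/g}-P\Vert\leq\e^{-3\gamma s}$. By (\ref{PwP}),
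\begin{equation*}
\big\Vert\e^{-K_w/g}\,w\,\e^{-K_w/g}\big\Vert\leq2\e^{-3\gamma s}\Vert w\Vert\leq(C/g)\Vert w\Vert\ .
\end{equation*}
Different members of $\mathcal{J}$ act on different cells, so this can be done for all isolated ones at once.\medskip

\noindent\underline{Step 2: Integration over times.} Bound $R$ by (\ref{R}). The times of the unmarked insertions are then independent and uniform. Let $t_w$ be the number of other insertions that share a cell with $w\in\mathcal{J}$. None of them belongs to $\mathcal{J}$. Given the times outside $\mathcal{J}$, the members of $\mathcal{J}$ thus fail to be isolated independently, with probabilities at most $2(1+t_w)/g$.

There are at most $2|\bn|$ insertions, and each meets at most two members of $\mathcal{J}$. Hence $\prod_w(1+t_w)\leq\e^{4|\bn|}$, and
\begin{equation}\label{Ibound}
|I(\bn;r)|\leq d_0^{|X|}\,(C/g)^{|\mathcal{J}|}\,\e^{4|\bn|}\prod_\alpha\frac{\big(C(C/g^2)^{d_\alpha}\big)^{n_\alpha}}{n_\alpha!}\ .
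\end{equation}

\noindent\underline{Step 3: Counting.} Every cell of $X$ lies in the support of an unmarked vertex. The vertices with $d_\alpha>0$ cover at most $2\sum_\alpha n_\alpha d_\alpha$ cells. Any other unmarked vertex has a support of bounded size. By maximality, it acts on a bad cell or shares a cell with a member of $\mathcal{J}$. So, for some constant $L\geq1$,
\begin{equation*}
|X|\leq L\Big(|\mathcal{J}|+\sum_\alpha n_\alpha d_\alpha+\#\{\text{bad cells in }X\}\Big)\ .
\end{equation*}
Since $|\mathcal{J}|\leq|X|$, Inequality (\ref{Ibound}) gives the first assertion with
\begin{equation*}
A(\bn)\doteq\big(Cg^{-1/L}\big)^{|X|}\,\e^{4|\bn|}\prod_\alpha\frac{\big(C(C/g)^{d_\alpha}\big)^{n_\alpha}}{n_\alpha!}\ .
\end{equation*}
If $\bn$ has no unmarked vertex, it consists of a single marked one. That insertion is isolated when its cell is good, so the same bound holds.

Finally, summing freely over the multiplicities of the vertices supported in $X$ produces the factor
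\begin{equation*}
\exp\Big(\sum_{\alpha:\,Y_\alpha\subseteq X}C(C/g)^{d_\alpha}(6D\e^4)^{|Y_\alpha|}\Big)\leq\e^{C|X|}\ .
\end{equation*}
We used that $g$ is large, that $|Y_\alpha|\leq C+d_\alpha$, and that at most $C(1+d)$ vertices with $d_\alpha=d$ act on a given cell.
\end{proof}

\subsection{Moments of the Amplitude}

The Gaussian tail of $\nu$ enters through the next lemma. What matters is that it holds uniformly in the order $m$ of the moment.

\begin{lemma}[Shifted moments]\label{moments}\mbox{ }\newline
The moments $M_m\doteq\int(r-s)^m\nu(\dd r)$ are strictly positive. For all integers $0\leq j\leq m$,
\begin{equation*}
\int|r-s|^{m-j}\chi(r)\,\nu(\dd r)\leq3\,\frac{(6D)^{j/2}}{\sqrt{(m)_j}}\,M_m\ .
\end{equation*}
\end{lemma}

\begin{proof}
The trace in (\ref{nu}) lies between $\e^{\lambda gr}$ and $d_0\e^{\lambda gr}$. So $\varrho$ is comparable to the normalization of $r\e^{-D(r-4s)^2}$, and $\nu(r\leq3s)\leq C\e^{-Ds^2}$.

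Put $\tilde M_m\doteq\int_{r>3s}(r-s)^m\nu(\dd r)$. We have $|r-s|\leq2s$ for $r\leq3s$ and $r-s>2s$ for $r>3s$. For large $g$ and all $m$, it follows that
\begin{equation*}
\int_{r\leq3s}|r-s|^m\chi(r)\,\nu(\dd r)\leq(2s)^m(1+g)\,\nu(r\leq3s)\leq\tfrac12\tilde M_m\ .
\end{equation*}
Therefore
\begin{equation}\label{MM}
M_m\geq\tfrac12\tilde M_m>0\ ,\qquad\int|r-s|^m\chi(r)\,\nu(\dd r)\leq\tfrac32\tilde M_m\ .
\end{equation}

The trace in (\ref{nu}) is even and convex in $r$, hence nondecreasing for $r>0$. Thus $-\varrho'\leq2Dr\varrho$. Integrate by parts on $(3s,\infty)$. The boundary term is negative and $r\leq\frac32(r-s)$ on this interval, so
\begin{equation*}
(m+1)\tilde M_m\leq2D\int_{r>3s}(r-s)^{m+1}r\,\nu(\dd r)\leq3D\,\tilde M_{m+2}\ .
\end{equation*}
The ratios $\tilde M_{m+1}/\tilde M_m$ are at least $2s\geq1$. They are nondecreasing in $m$, by the Cauchy--Schwarz inequality. Consequently
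\begin{equation*}
\tilde M_m/\tilde M_{m-1}\geq\sqrt{m/(6D)}\ ,\qquad m\geq1\ .
\end{equation*}
Iterating this bound and using (\ref{MM}) gives the assertion.
\end{proof}

\subsection{A Representation with Positive Weights}

\begin{proposition}[Removal of the signs]\label{positive}\mbox{ }\newline
There are a countable set of indices $\bN$, vectors $q_\bN\in\mathbb{Z}^\Lambda$ and summable weights $\pi(\bN)>0$, none of which depends on $x_1,x_2$, as well as summable weights $\pi^\sharp(\bN)\geq\pi(\bN)/9$, such that
\begin{align*}
\Tr\e^{-\beta H}&=\mathcal{N}\sum_\bN\pi(\bN)\int W_J(\theta)\,\e^{iq_\bN\cdot\theta}\,\dd\theta\ ,\\
\Tr\big(c_{x_1}^*c_{x_2}\e^{-\beta H}\big)&=\frac{\lambda^2}{4}\,\mathcal{N}\sum_\bN\pi^\sharp(\bN)\int W_J(\theta)\,\e^{iq_\bN\cdot\theta+i(\theta_{x_2}-\theta_{x_1})}\,\dd\theta\ .
\end{align*}
\end{proposition}

\begin{proof}
We argue for (\ref{Z}). The argument for (\ref{Zsharp}) is identical until the last step.\medskip

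\noindent\underline{Step 1: Splitting off a rotator.} Put $\xi_y\doteq r_y-s$, so that
\begin{equation*}
r_yr_{y'}=s^2+\xi_y\xi_{y'}+s\xi_y+s\xi_{y'}\ .
\end{equation*}
In (\ref{Z}), the terms $s^2$ produce $W_J(\theta)$ with $J=2s^2$. On each directed edge $e=(y,y')$, expand the exponentials of the other three terms, with summation indices $N_e$, $N_e'$ and $N_e''$, respectively. For $\bN=(N,N',N'')$, define $q_\bN$ by
\begin{equation*}
q_\bN\cdot\theta\doteq\sum_{e=(y,y')}(N_e+N_e'+N_e'')(\theta_y-\theta_{y'})\ .
\end{equation*}
Let $m_y=m_y(\bN)$ be the resulting power of $\xi_y$. Note that $m_y\geq\sum_{e\ni y}N_e$. Set
\begin{equation*}
\pi_0(\bN)\doteq\prod_e\frac{s^{N_e'+N_e''}}{N_e!\,N_e'!\,N_e''!}\ \prod_yM_{m_y}>0\ .
\end{equation*}
All sums and integrals converge absolutely. Indeed, Lemma \ref{small} bounds the series for $F$ uniformly in $r$. The absolute values of the other terms sum to at most $\exp(4\sum_y(r_y+2s)^2)$, which is integrable because $D>4$. For the same reason, $\pi_0$ is summable.\medskip

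\noindent\underline{Step 2: Absorbing the clusters into hops.} Take a family of clusters contributing to $F$. By Lemma \ref{flow}, its phase equals that of $k_e$ extra hops along each edge $e$. Rename $N_e+k_e$ as $N_e$. The total phase becomes $\e^{iq_\bN\cdot\theta}$. The factor $1/(N_e-k_e)!$ equals $(N_e)_{k_e}/N_e!$, and the power of $\xi_y$ is now $m_y-j_y$, where $j_y\doteq\sum_{e\ni y}k_e$.

Different clusters use different cells and different edges. The integral over the amplitudes therefore factorizes, and we obtain the first formula of the proposition with $\pi(\bN)\doteq\pi_0(\bN)\,\Xi_\bN(\Lambda)$. Here $\Xi_\bN$ is the polymer partition function (\ref{Xi}) with the real activities
\begin{equation*}
\zeta_\bN(X)\doteq\sum_{\bn:\,X(\bn)=X}\ \prod_e(N_e)_{k_e(\bn)}\int I(\bn;r)\prod_{y\in X}\frac{\xi_y^{\,m_y-j_y(\bn)}}{M_{m_y}}\,\nu(\dd r_y)\ .
\end{equation*}
Only clusters with $k_e\leq N_e$ for all $e$ contribute, and for these $j_y\leq m_y$.\medskip

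\noindent\underline{Step 3: Uniform smallness.} For each cell $y$,
\begin{equation*}
\prod_{e\ni y}(N_e)_{k_e}\leq\Big(\sum_{e\ni y}N_e\Big)_{j_y}\leq(m_y)_{j_y}\ .
\end{equation*}
Every edge has two ends. Hence $\prod_e(N_e)_{k_e}\leq\prod_y\sqrt{(m_y)_{j_y}}$ and $\sum_yj_y\leq2|\bn|$. These square roots cancel those of Lemma \ref{moments}. With Lemma \ref{small}, we find
\begin{equation*}
|\zeta_\bN(X)|\leq3^{|X|}\sum_{\bn:\,X(\bn)=X}(6D)^{|\bn|}A(\bn)\leq\big(Cg^{-1/L}\big)^{|X|}\ ,
\end{equation*}
\emph{uniformly in} $\bN$. For large $g$, Lemma \ref{polymer} applies and gives $0<\Xi_\bN(\Lambda)\leq(3/2)^{|\Lambda|}$.\medskip

\noindent\underline{Step 4: The observable.} In the same way, (\ref{Zsharp}) leads to $\pi^\sharp(\bN)\doteq\pi_0(\bN)\,\Xi^\sharp_\bN(\Lambda)$, with activities satisfying the same bound. They agree with $\zeta_\bN$ on sets that contain neither $x_1$ nor $x_2$. By Lemma \ref{polymer},
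\begin{equation*}
\Xi_\bN^\sharp(\Lambda)\geq\tfrac14\,\Xi_\bN(\Lambda\setminus\{x_1,x_2\})\geq\tfrac19\,\Xi_\bN(\Lambda)\ .
\end{equation*}
\end{proof}

\subsection{Proof of the Lower Bound}\label{SecComparison}

Write $\langle\cdot\rangle$ for $\langle\cdot\rangle_{\Lambda,J}$ and $\vartheta\doteq\theta_{x_2}-\theta_{x_1}$. By the symmetry $\theta\mapsto-\theta$ and Theorem \ref{rotator} (i),
\begin{equation*}
\langle\e^{iq\cdot\theta}\rangle=\langle\cos(q\cdot\theta)\rangle\geq0\ ,\qquad q\in\mathbb{Z}^\Lambda\ .
\end{equation*}
All terms in Proposition \ref{positive} are thus nonnegative, and
\begin{equation*}
\mathcal{G}_\Lambda(x_1,x_2)\geq\frac{\lambda^2}{36}\,\frac{\sum_\bN\pi(\bN)\,\langle\cos(q_\bN\cdot\theta+\vartheta)\rangle}{\sum_\bN\pi(\bN)\,\langle\cos(q_\bN\cdot\theta)\rangle}\ .
\end{equation*}
Exchanging $x_1$ and $x_2$ leaves $\mathcal{G}_\Lambda(x_1,x_2)$ and $\pi$ unchanged and replaces $\vartheta$ by $-\vartheta$. Averaging the two inequalities and using Theorem \ref{rotator} (i) again, we get
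\begin{equation*}
\mathcal{G}_\Lambda(x_1,x_2)\geq\frac{\lambda^2}{36}\,\frac{\sum_\bN\pi(\bN)\,\langle\cos(q_\bN\cdot\theta)\cos\vartheta\rangle}{\sum_\bN\pi(\bN)\,\langle\cos(q_\bN\cdot\theta)\rangle}\geq\frac{\lambda^2}{36}\,\langle\cos\vartheta\rangle\ .
\end{equation*}
This proves Theorem \ref{Main1}.

\subsection{Proof of the Upper Bounds}\label{SecUpper}

In this section $g$ and $\beta$ are arbitrary, and the constants do not depend on them.

\begin{lemma}[Boson density]\label{density}\mbox{ }\newline
Let $H'$ be obtained from $H$ by changing the real symmetric hopping amplitudes of the fermions, and by replacing $\mathfrak{a}$ with a symmetric matrix with nonnegative entries and row sums at most $4+\kappa/2$. In the Gibbs state of $H'$,
\begin{equation*}
\beta h\,\langle b_y^*b_y\rangle\leq C(1+g^2)\ ,\qquad y\in\Lambda\ .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\omega'$ be the new one-boson matrix. Then $\e^{-t\omega'}$ has nonnegative entries and row sums at most $\e^{-t\kappa h/2}$. In vector notation, $[H',b]=-\omega'b+\upsilon c$, and therefore
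\begin{equation*}
b\,\e^{-\beta H'/2}=\e^{-\beta H'/2}\,\e^{-\beta\omega'/2}b+\upsilon\int_0^{\beta/2}\e^{-tH'}\big(\e^{-t\omega'}c\big)\e^{-(\beta/2-t)H'}\,\dd t\ .
\end{equation*}
Take Hilbert--Schmidt norms, and use H\"older's inequality in the integral. With $\bar n\doteq\max_y\langle b_y^*b_y\rangle<\infty$ and $p\doteq\e^{-\beta\kappa h/4}$, we obtain
\begin{equation*}
\sqrt{\bar n}\leq p\sqrt{\bar n+1}+(1-p)\,\frac{2\upsilon\Vert c_0\Vert}{\kappa h}\ .
\end{equation*}
By convexity of the square,
\begin{equation*}
\bar n\leq\frac{p}{1-p}+\Big(\frac{2\upsilon\Vert c_0\Vert}{\kappa h}\Big)^2\leq\frac{4}{\beta\kappa h}+\Big(\frac{2\upsilon\Vert c_0\Vert}{\kappa h}\Big)^2\ .
\end{equation*}
Multiplying by $\beta h$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2} (i)]
We use the complex gauge transformation of \cite{MS,KoTa}. For a small $\delta>0$, define
\begin{equation*}
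\varphi_v\doteq\delta\max\Big\{0,\ln\frac{1+|x-y|}{1+|x-v|}\Big\}\ ,\qquad v\in\Lambda\ .
\end{equation*}
Then $\varphi_y=0$ and $\varphi_x=\delta\ln(1+|x-y|)$. Along the edges, $|\nabla\varphi|\leq\delta$ and $\sum|\nabla\varphi|^2\leq C\delta^2\ln(1+|x-y|)$.

Let $\mathcal{Q}\doteq\sum_v\varphi_v(b_v^*b_v+\frac12\sum_{z\in Q_v,\sigma}n_{z,\sigma})$. In each charge sector,
\begin{equation*}
\e^{-\mathcal{Q}}c_x^*c_y\e^{\mathcal{Q}}=\e^{-\varphi_x}c_x^*c_y\ ,\qquad\e^{-\mathcal{Q}}H\e^{\mathcal{Q}}=H'+iH''\ ,
\end{equation*}
with self-adjoint $H'$ and $H''$. The operator $H'$ is obtained from $H$ by multiplying the bosonic hopping amplitudes by $\cosh\nabla\varphi$, and the fermionic ones between cells by $\cosh(\nabla\varphi/2)$. The Trotter formula and H\"older's inequality give
\begin{equation*}
\big|\Tr\big(c_x^*c_y\e^{-\beta H}\big)\big|\leq\Vert c_0\Vert^2\,\e^{-\varphi_x}\,\Tr\e^{-\beta H'}\ .
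\end{equation*}
For small $\delta$, Lemma \ref{density} applies to $H'$. By the Peierls--Bogoliubov inequality,
\begin{equation*}
\ln\frac{\Tr\e^{-\beta H'}}{\Tr\e^{-\beta H}}\leq\beta\,\langle H-H'\rangle_{H'}\leq C(1+g^2+\beta\epsilon)\,\delta^2\ln(1+|x-y|)\ .
\end{equation*}
It remains to take $\delta$ equal to a small constant times $(1+g^2+\beta\epsilon)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2} (ii)]
Expand the first bracket of Lemma \ref{static}, in which $K=0$. The vertices are now the monomials of $-\beta H_f$ and the terms $(\beta\upsilon)^2G_{vv'}c_v^*c_{v'}$. The support $Y_\alpha$ is simply the set of at most two cells on which $\alpha$ acts.

The normalized trace of a product is bounded by the product of the norms. The entries of $G$ are nonnegative and $\int_0^1G=(\beta\omega)^{-1}$. After integration over times, a vertex of the second kind thus has weight at most $w_\alpha\doteq g^2\Vert c_0\Vert^2(D-\mathfrak{a})^{-1}(v,v')$. For a vertex of the first kind, let $w_\alpha$ be its norm. If $4(\e^m-1)\leq\kappa/2$, the Neumann series for $(D-\mathfrak{a})^{-1}$ gives
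\begin{equation*}
\sup_v\sum_{\alpha:\,v\in Y_\alpha}w_\alpha\,\e^{m\,\mathrm{diam}Y_\alpha}\leq C(\beta E+g^2)\ .
\end{equation*}
When the right-hand side is small, the standard high-temperature cluster expansion converges \cite{KP}. The clusters containing a given cell then have bounded total weight, even with the extra factor $\e^{|X|+m\,\mathrm{diam}X}$. Removing the cells of $X$ changes the partition function by a factor of at most $\e^{|X|}$.

Every vertex conserves the number of fermions. A nonzero contribution to $\mathcal{G}_\Lambda(x,y)$ must therefore have $c_x^*$ and $c_y$ in the same cluster, whose diameter is at least $|x-y|$. The assertion follows.
\end{proof}

\section{Appendix}\label{Appendix}

\subsection{Polymer Gases with Real Activities}

Given numbers $\zeta(X)$ indexed by the nonempty connected sets $X\subseteq\Lambda$, define, for $\Lambda'\subseteq\Lambda$,
\begin{equation}\label{Xi}
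\Xi(\Lambda')\doteq\sum_{\{X_1,\dots,X_j\}}\ \prod_i\zeta(X_i)\ .
\end{equation}
The sum runs over the families of pairwise disjoint connected subsets of $\Lambda'$, including the empty family. The following fact is classical. We include its short proof.

\begin{lemma}[Positivity of dilute polymer gases]\label{polymer}\mbox{ }\newline
If the $\zeta(X)$ are real and $|\zeta(X)|\leq100^{-|X|}$, then $\Xi(\Lambda')>0$ for all $\Lambda'\subseteq\Lambda$, and
\begin{equation*}
\tfrac12\leq\Xi(\Lambda')/\Xi(\Lambda'\setmin\{x\})\leq\tfrac32\ ,\qquad x\in\Lambda'\ .
\end{equation*}
\end{lemma}

\begin{proof}
We use induction on $|\Lambda'|$ and the identity
\begin{equation*}
\Xi(\Lambda')=\Xi(\Lambda'\setminus\{x\})+\sum_{X:\,x\in X\subseteq\Lambda'}\zeta(X)\,\Xi(\Lambda'\setminus X)\ .
\end{equation*}
By the induction hypothesis, $0<\Xi(\Lambda'\setminus X)\leq2^{|X|}\,\Xi(\Lambda'\setminus\{x\})$. At most $(4\e)^j$ connected sets of size $j$ contain $x$, and $\sum_{j\geq1}(8\e/100)^j<1/2$.
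\end{proof}

\subsection{Known Results on the Plane Rotator}

\begin{theorem}[Ginibre; Fr\"ohlich--Spencer]\label{rotator}\mbox{ }
\begin{enumerate}
\item[i.)] For $J\geq0$ and $q,q'\in\mathbb{Z}^\Lambda$,
\begin{equation*}
\langle\cos(q\cdot\theta)\rangle_{\Lambda,J}\geq0\ ,\qquad\langle\cos(q\cdot\theta)\cos(q'\cdot\theta)\rangle_{\Lambda,J}\geq\langle\cos(q\cdot\theta)\rangle_{\Lambda,J}\,\langle\cos(q'\cdot\theta)\rangle_{\Lambda,J}\ .
\end{equation*}
In particular, $\langle\cos(\theta_0-\theta_x)\rangle_{\Lambda,J}$ is nondecreasing in $\Lambda$ and in $J$.
\item[ii.)] For every $\eta>0$ there are $J_\eta,C_\eta>0$ such that
\begin{equation*}
\lim_{\Lambda\uparrow\mathbb{Z}^2}\langle\cos(\theta_0-\theta_x)\rangle_{\Lambda,J}\geq C_\eta^{-1}|x|^{-\eta}\ ,\qquad J\geq J_\eta,\ x\neq0\ .
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) is proven in \cite{Gin} and Assertion (ii) in \cite{FS}. In two dimensions, the limit in (ii) is the same for free and for ordered boundary conditions \cite{MMP}.
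\end{proof}

\end{document}
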